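\documentclass[10pt,reqno]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}
\usepackage{fullpage}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{proposition}[dummy]{Proposition}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\title{A Positivstellensatz for quasimodular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the quasimodular forms of levels $1$ and $\Gamma(2)$ that are positive on the imaginary axis. In level $1$, after powers of $\Delta$ are removed, they are the forms whose Fourier coefficients become nonnegative on multiplication by a power of $E_4$. We also show that every strict homogeneous inequality has an algebraic proof using two Serre derivatives, and that inequalities with algebraic coefficients are decidable.
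\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The solutions of the sphere packing problem in dimensions $8$ and $24$ \cite{Via,CKMRV} depend on inequalities between quasimodular forms on the imaginary axis.
In dimension $8$ the essential one is
\begin{equation}
    \label{eqn:via}
    \frac{18}{\pi^2} H_2^3(2H_2^2 + 5H_2H_4 + 5H_4^2) - (E_2E_4 - E_6)^2 > 0 \qquad (z = it,\ t > 0).
\end{equation}
(Notation is recalled in Section \ref{sec:prelim}.)
It was first verified by computer, and later by hand by Romik \cite{Rom}.
Lee \cite{Lee} found algebraic proofs in both dimensions, by reducing such inequalities to homogeneous ones and taking Serre derivatives.
He has since applied the method to further families of forms \cite{Lee2,Lee3}.

Following \cite{Lee}, we call $F$ \emph{positive} if $F(it) > 0$ for all $t>0$, and \emph{completely positive} if its Fourier coefficients are nonnegative.
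A nonzero completely positive form is positive, and the discriminant $\Delta$ shows that the converse fails.
The proofs in \cite{Lee} use special identities satisfied by the forms at hand, so they leave three general questions.
Which forms are positive?
Does every positive form have an algebraic proof of positivity?
Can positivity be decided?

In this article, we answer these questions in levels $1$ and $\Gamma(2)$, the last one for algebraic coefficients.
Our main result says that in level $1$ the example $\Delta$ accounts for the whole difference between the two notions, once denominators are allowed.

\begin{theorem}
\label{thm:hom}
Let $(E, D) = (E_4, \Delta)$ in level $1$ and $(E,D) = (H_2H_3, H_4)$ in level $\Gamma(2)$.
Let $F$ be a nonzero quasimodular form of that level, of any weight and depth, with real Fourier coefficients.
Write $F = D^j F_0$, where $F_0$ is not divisible by $D$.
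Then $F$ is positive if and only if $E^N F_0$ is completely positive for all sufficiently large $N$.
\end{theorem}

Inequalities that mix different weights, such as \eqref{eqn:via}, are also equivalent to the positivity of Fourier coefficients.
Here the multiplier has to have a pole (Remark \ref{rem:pole}).

\begin{theorem}
\label{thm:inhom}
A nonzero element $F \in \bR[E_2, H_2, H_4]$ is positive if and only if $F/H_4^N$ is completely positive for all sufficiently large $N$.
\end{theorem}

These criteria involve infinitely many coefficients.
The next theorem gives a finite certificate.
Put
\[
    \lambda = \frac{H_2}{H_3}, \qquad y = \frac{E_2 + H_2 - H_4}{3H_3}, \qquad R(\lambda, r) = \frac12 - \frac{r^2}{2\lambda(1-\lambda)}.
\]
Any real quasimodular form of weight $w$ and level $\Gamma(2)$ can be written as $H_3^{w/2} P(\lambda, y)$ with $P$ a real polynomial.

\begin{theorem}
\label{thm:serre}
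The form $H_3^{w/2}P(\lambda,y)$ is positive if and only if there are an integer $k \ge 2$ and polynomials $A, B \in \bQ[\lambda]$ such that $\ell = (1-\lambda)^{1/k}A$ and $u = B$ satisfy the following conditions:
\begin{enumerate}
    \item the first nonzero Fourier coefficients of $y - \ell$ and $u - y$ are positive;
    \item $\dd \ell/\dd\lambda < R(\lambda,\ell)$ and $\dd u/\dd\lambda > R(\lambda,u)$ for $0<\lambda<1$;
    \item $P(\lambda, r) > 0$ whenever $0<\lambda<1$ and $\ell(\lambda) < r < u(\lambda)$.
\end{enumerate}
\end{theorem}

Condition (2) says that twisted Serre derivatives of the depth $1$ functions $y-\ell$ and $u-y$ are positive; see \eqref{eqn:twisted}.
Both (2) and (3) are polynomial inequalities in $(1-\lambda)^{1/k}$ and $r$, so they can be certified by identities between sums of squares \cite{Ste}.
Thus a proof by Serre derivatives and polynomial identities always exists, and two derivatives are enough.

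Finally, for algebraic coefficients we can also treat weak inequalities.
Let $\bK$ be the field of real algebraic numbers.

\begin{theorem}
\label{thm:dec}
Let $F$ be a nonzero element of $\bK[q^{1/2}, E_2, H_2, H_4]$.
\begin{enumerate}
    \item We have $F(it) \geq 0$ for all $t > 0$ if and only if $F$ is a square times a positive element of this ring.
    \item There is an algorithm which, given $F$, decides whether $F(it) > 0$ for all $t>0$ and whether $F(it) \ge 0$ for all $t>0$.
\end{enumerate}
\end{theorem}

In particular, one can decide whether a quotient of two positive forms with algebraic coefficients is monotone on the imaginary axis, which is the key step in \cite{Lee}.
We also obtain an analogue of Hilbert's seventeenth problem with an explicit denominator.

\begin{corollary}
\label{cor:hilbert}
A quasimodular form $F$ of level $1$ with Fourier coefficients in $\bK$ is nonnegative on the imaginary axis if and only if
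\[
    F = \frac{\Delta^j G^2 C}{E_4^N}
\]
for some integers $j, N \geq 0$ and real quasimodular forms $G, C$ of level $1$, with $C$ completely positive.
\end{corollary}

Theorems \ref{thm:hom} and \ref{thm:inhom} are modeled on P\'olya's theorem for polynomials that are positive on a simplex \cite{Pol}.
We prove them by the saddle point method, as in Hayman \cite{Hay}; see De Angelis \cite{DeA} for positivity results on large powers of analytic functions.
Our series have the unit circle as a natural boundary, and one exponent $N$ must work for every coefficient.
Modularity supplies the required uniformity (Lemma \ref{lem:minor}).
Theorem \ref{thm:serre} combines Lee's derivative criterion with the classical method of barriers for a Riccati equation.
Theorem \ref{thm:dec} rests on Nesterenko's theorem \cite{Nes}.
The idea of using transcendence to exclude multiple zeros of quasimodular forms is not new; see Meher \cite{Meh} and Gun--Oesterl\'e \cite{GO}.

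The results concern the structure of these inequalities and give no new bound for sphere packings.
Constants such as $18/\pi^2$ are allowed in Theorems \ref{thm:hom}--\ref{thm:serre}, but not in Theorem \ref{thm:dec} (Remark \ref{rem:pi}).

\section{Preliminaries}
\label{sec:prelim}

\subsection{Quasimodular forms}

We refer to \cite{Zag} and \cite[Section 2]{Lee} for the standard facts below.
Let $q = e^{2\pi i z}$ and $q^{1/2} = e^{\pi i z}$ for $z$ in the upper half plane $\bH$.
Let $E_2, E_4, E_6$ be the Eisenstein series with constant term $1$, and let $\Delta = (E_4^3 - E_6^2)/1728$.
The real quasimodular forms of level $1$ are the homogeneous elements of the polynomial ring $\bR[E_2,E_4,E_6]$, graded by weight.
For $\gamma = \left[\begin{smallmatrix} a & b \\ c & d\end{smallmatrix}\right] \in \SL_2(\bZ)$ and $J = cz+d$, we have
\begin{equation}
    \label{eqn:e2}
    J^2 E_2(z) = E_2(\gamma z) + \frac{6icJ}{\pi}.
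\end{equation}

\subsection{Jacobi's thetanull functions}

Put
\[
    H_2 = \Big(\sum_{n \in \bZ} q^{\frac12(n+\frac12)^2}\Big)^4, \qquad
    H_3 = \Big(\sum_{n \in \bZ} q^{\frac{n^2}{2}}\Big)^4, \qquad
    H_4 = \prod_{n \geq 1} \Big(\frac{1 - q^{n/2}}{1 + q^{n/2}}\Big)^4.
\]
These are positive modular forms of weight $2$ and level $\Gamma(2)$, and $H_3 = H_2 + H_4$.
Translation by $1$ changes the sign of $H_2$ and exchanges $H_3$ with $H_4$, and
\begin{equation}
    \label{eqn:theta}
    H_2(-1/z) = -z^2 H_4(z), \qquad H_4(-1/z) = -z^2 H_2(z).
\end{equation}
The real quasimodular forms of level $\Gamma(2)$ are the homogeneous elements of the polynomial ring $\bR[E_2,H_2,H_4]$.
This ring contains the forms of level $1$, because
\begin{equation}
    \label{eqn:e4e6}
    E_4 = H_2^2 + H_2H_4 + H_4^2, \qquad E_6 = \tfrac12 (H_2 + 2H_4)(2H_2 + H_4)(H_4 - H_2).
\end{equation}
Its elements have Fourier coefficients of polynomial growth.
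As $t$ increases from $0$ to $\infty$, the function $\lambda(it)$ decreases from $1$ to $0$.

\subsection{Serre derivative}

Write $F' = \frac{1}{2\pi i}\frac{\dd F}{\dd z}$ and $\partial_k F = F' - \frac{k}{12}E_2F$.
Then
\begin{equation}
    \label{eqn:der}
    \partial_1 E_2 = -\frac{E_4}{12}, \qquad \partial_2 H_2 = \frac{H_2(H_2 + 2H_4)}{6}, \qquad \partial_2 H_3 = \frac{H_3(H_2 - H_4)}{6}.
\end{equation}

\subsection{Expansion at zero}

\begin{lemma}
\label{lem:zero}
Let $F = Q(E_2,H_2,H_4)$ be nonzero.
There are $c_0 \neq 0$ and integers $l, \kappa \geq 0$ such that
\[
    F(z) = c_0 (z/i)^{-l} e^{-\pi i \kappa/z}\,(1 + O(|z|)) \qquad (z \to 0,\ |\Re z| \le \Im z).
\]
For the form $F_0$ of Theorem \ref{thm:hom}, of weight $w$, we have $\kappa = 0$ and $l = w - m$.
Here $m \le w/2$ is the order of vanishing of $Q(X,-1,0)$ at $X = 1$.
\end{lemma}
\begin{proof}
Put $\tau = -1/z$.
By \eqref{eqn:e2} and \eqref{eqn:theta},
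\begin{equation}
    \label{eqn:exp0}
    F(z) = Q\Big(\tau^2E_2(\tau) + \frac{6\tau}{\pi i}, -\tau^2H_4(\tau), -\tau^2H_2(\tau)\Big) = \sum_{k \geq 0} p_k(\tau) e^{\pi i k\tau}.
\end{equation}
The $p_k$ are polynomials of bounded degree whose coefficients grow polynomially in $k$.
Since $\Im\tau \geq |\tau|/\sqrt2$, the leading term of the first nonzero $p_k$ gives the asymptotic formula.

If $F$ has weight $w$, then $p_0(\tau) = \tau^w Q(1 + \frac{6}{\pi i \tau}, -1, 0)$.
By homogeneity, $Q(X,-1,0)$ is identically zero only if $H_4$ divides $F$.
In level $1$, the substitution $(H_2,H_4) = (-1,0)$ in \eqref{eqn:e4e6} gives $E_4 = E_6 = 1$.
So $Q(X,-1,0)$ is identically zero only if the coefficient of each power of $E_2$ in $F$ is a cusp form, that is, only if $\Delta$ divides $F$.
Hence for $F_0$ the polynomial $p_0$ has degree $w - m$, and $m \leq \deg_X Q \leq w/2$.
\end{proof}

\section{Large powers and positivity}
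\label{sec:powers}

In this section, we isolate the analytic statement behind Theorems \ref{thm:hom} and \ref{thm:inhom}.
Let $M(x)$ and $f(x)$ be power series with real coefficients that converge for $|x|<1$.
Assume that $M$ has nonnegative coefficients, that its first two coefficients $m_0,m_1$ are positive, and that $f > 0$ on $[0,1)$.

\begin{proposition}
\label{prop:powers}
Let $\nu \in \{0,1\}$, and assume the following.
\begin{enumerate}
    \item As $s \to 0$ with $|\Im s| \leq \Re s$, each of $\log M(e^{-s})$ and $\log f(e^{-s})$ has the form
    \[
        \alpha s^{-1} - \beta \log s + \mathrm{const} + O(|s|).
    \]
    If $\nu = 1$, then $\alpha > 0$ for $M$.
    If $\nu = 0$, then $\alpha = 0$ for both functions and $\beta > 0$ for $M$.
    \item For each $\varepsilon > 0$ there are $c, C > 0$ such that, for all small $\sigma > 0$ and all large $N$,
    \[
        \int_{\varepsilon\sigma \leq |\theta| \leq \pi} \frac{|(M^Nf)(e^{-\sigma - i\theta})|}{(M^Nf)(e^{-\sigma})}\, \dd\theta \leq C\sigma \exp(-cN\sigma^{-\nu}).
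    \]
    The thresholds for $\sigma$ and $N$ are independent of each other.
\end{enumerate}
Then all coefficients of $M^Nf$ are positive for all sufficiently large $N$.
\end{proposition}

\begin{proof}
Constants below do not depend on $N$, $n$ or $\sigma$.
Put $\omega = \min(\sigma,1)$, and let $V = \sigma^{-\nu}$ for $\sigma \leq 1$ and $V = e^{1-\sigma}$ for $\sigma \geq 1$.
There is $\varepsilon_0 > 0$ such that $M(e^{-s})$ and $f(e^{-s})$ have no zeros for $|s - \sigma| \leq \varepsilon_0\omega$, and such that on this disc
\begin{equation}
    \label{eqn:logder}
    \Big|\frac{\dd^j}{\dd s^j}\log M(e^{-s})\Big| + \Big|\frac{\dd^j}{\dd s^j}\log f(e^{-s})\Big| \leq \frac{CV}{\omega^{j}} \quad (j = 1,2,3), \qquad \frac{\dd^2}{\dd\sigma^2}\log M(e^{-\sigma}) \geq \frac{cV}{\omega^2}.
\end{equation}
For small $\sigma$ this follows from (1) and Cauchy's estimates.
For large $\sigma$ it follows from the Taylor expansions at $x = 0$.
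On compact intervals it follows by continuity, since the last quantity in \eqref{eqn:logder} is the variance of a distribution that charges both $0$ and $1$.

Let $K(s) = N\log M(e^{-s}) + \log f(e^{-s})$, and write $K_j$ for its $j$-th derivative at $s = \sigma$.
For large $N$, the quantity $-K_1$ tends to $\infty$ as $\sigma \to 0$ and to $0$ as $\sigma \to \infty$.
Given $n \geq 1$, choose $\sigma$ with $-K_1 = n$, and put $T = NV$.
By Cauchy's formula, the $n$-th coefficient of $M^Nf$ has the sign of
\[
    I = \int_{-\pi}^{\pi} \frac{(M^Nf)(e^{-\sigma - i\theta})}{(M^Nf)(e^{-\sigma})}\, e^{in\theta}\, \dd\theta.
\]
For large $N$, \eqref{eqn:logder} gives $K_2 \asymp T/\omega^2$, and for $|\theta| \leq \varepsilon_0\omega$ the integrand is
\[
    \exp\big(-\tfrac12K_2\theta^2 + O(T|\theta|^3/\omega^3)\big).
\]
Fix $\varepsilon \leq \varepsilon_0$ so small that the error term is at most $\frac14K_2\theta^2$ for $|\theta| \leq \varepsilon\omega$.
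After rescaling $\theta$ by $\sqrt{K_2}$, dominated convergence shows that this range contributes
\[
    (1 + o(1))\sqrt{2\pi/K_2} \asymp \omega T^{-1/2} \qquad (T \to \infty).
\]
The remaining range contributes $O(\omega e^{-cT})$.
For small $\sigma$ this is (2).
For $\sigma$ bounded below, the ratio $|f(x)|/f(|x|)$ at $x = e^{-\sigma-i\theta}$ is bounded, and
\[
    M(|x|) - |M(x)| \geq m_0 + m_1|x| - |m_0 + m_1x| \geq cV M(|x|),
\]
which gives the same estimate.
Hence there is $T_0$ such that $I > 0$ whenever $N$ is large and $T \geq T_0$.

Take $N \geq T_0$.
If $T < T_0$, then $\sigma > 1$, and \eqref{eqn:logder} gives $n \leq CT_0$.
So only finitely many $n$ remain, together with $n = 0$, and they do not depend on $N$.
For fixed $n$, the $n$-th coefficient of $(M/m_0)^Nf$ is a polynomial in $N$ with leading term $f(0)(m_1/m_0)^nN^n/n!$.
It is therefore positive for large $N$.
\end{proof}

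\section{Homogeneous inequalities}
\label{sec:hom}

We keep the notation of Theorem \ref{thm:hom}.
Let $h = 1$ in level $1$ and $h = 2$ in level $\Gamma(2)$.
In both cases $E$ is a completely positive modular form of weight $4$, and $E(it) \sim t^{-4}$ as $t \to 0^+$.
We first compare values on a horizontal line with the value on the imaginary axis.

\begin{lemma}
\label{lem:minor}
Assume that $F_0$ is positive, and let $\varepsilon > 0$.
There are $C > 0$ and $\eta < 1$ such that the following hold for all $z$ with $t = \Im z$ sufficiently small:
\begin{enumerate}
    \item $|E(z)F_0(z)| \leq C E(it)F_0(it)$;
    \item $|E(z)| \leq \eta E(it)$ if $\varepsilon t \leq |\Re z| \leq h/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\gamma \in \SL_2(\bZ)$ with $Y := \Im \gamma z \geq \sqrt3/2$.
Let $(c,d)$ be its bottom row, and put $J = cz+d$ and $\rho = |J|/t$.
Since $t$ is small, $c \neq 0$.
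We have
\begin{equation}
    \label{eqn:rho}
    \rho \geq |c| \geq 1, \qquad Y = \frac{1}{t\rho^2}, \qquad |cJ| \leq \frac{|J|^2}{t} = \frac1Y.
\end{equation}
Write $F_0 = Q(E_2,H_2,H_4)$, and let $w,m$ be as in Lemma \ref{lem:zero}, so that $F_0(it) \asymp t^{m-w}$.

Suppose first that the cusp $-d/c$ is equivalent to $0$.
This always holds in level $1$, and holds for even $d$ in level $\Gamma(2)$.
The transformation laws give
\[
    J^4E(z) = 1 + O(e^{-\pi Y}), \qquad J^wF_0(z) = Q\Big(1 + \frac{6icJ}{\pi}, -1, 0\Big) + O(e^{-\pi Y}) = O(Y^{-m}).
\]
By \eqref{eqn:rho} and $2m \le w$, it follows that $|F_0(z)| \leq Ct^{m-w}\rho^{2m-w} \leq Ct^{m-w}$.
This proves (1) in this case, since $|E(z)| \le E(it)$.

The form $H_2H_3$ vanishes at the other two cusps of $\Gamma(2)$.
If $-d/c$ is equivalent to one of them, then $J^4E(z) = O(e^{-\pi Y})$ and $J^wF_0(z) = O(1)$.
Hence
\[
    \frac{|E(z)|}{E(it)} \leq C\rho^{-4}e^{-\pi Y}, \qquad \frac{|F_0(z)|}{F_0(it)} \leq Ct^{-m}\rho^{-w} = CY^m\rho^{2m-w}.
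\]
The product of these ratios is bounded, which completes the proof of (1).

In all cases $|E(z)|/E(it) \leq C\rho^{-4}$, so for (2) we may assume that $\rho$ is bounded.
Then $Y \to \infty$ as $t \to 0$.
The ratio is $o(1)$ in the second case and $\rho^{-4} + o(1)$ in the first.
In the first case, either $|c| \geq 2$ and $\rho \geq 2$, or $|c| = 1$ and $d \in h\bZ$.
The latter alternative gives $\rho \geq |z|/t \geq \sqrt{1+\varepsilon^2}$.
This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Since $E$ and $D$ are positive, complete positivity of $E^NF_0$ implies positivity of $F$.

Conversely, assume that $F$ is positive, so that $F_0$ is positive too.
Put $x = e^{2\pi i z/h} = e^{-s}$.
Let $M$ and $f$ be obtained from $E$ and $F_0$ by dividing by the lowest powers of $x$ that occur in them.
Then $M = 1 + 240x + \cdots$ or $M = 16 + 128x + \cdots$, and $f > 0$ on $[0,1)$.
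By Lemma \ref{lem:zero}, hypothesis (1) of Proposition \ref{prop:powers} holds with $\nu = 0$.

The $n$-th coefficient of a modular form of weight $4$ is $O(n^3)$, so Parseval's identity gives
\[
    \int_{-\pi}^{\pi} |M(e^{-\sigma - i\theta})|^2\,\dd\theta = O(\sigma^{-7}) = O\big(\sigma M(e^{-\sigma})^2\big).
\]
Write $M^Nf = M^{N-3}\cdot(Mf)\cdot M^2$ and apply Lemma \ref{lem:minor} to the first two factors.
The integral in hypothesis (2) is then $O(\sigma\eta^{N-3})$, and Proposition \ref{prop:powers} finishes the proof.
\end{proof}

\begin{corollary}
\label{cor:quot}
A positive form is a quotient of two completely positive quasimodular forms of its level if and only if it is not divisible by $D$.
\end{corollary}
\begin{proof}
One direction is Theorem \ref{thm:hom}.
If $D$ divides $F$, then $(GF)(it) \to 0$ as $t \to 0^+$ for every quasimodular form $G$.
A nonzero completely positive form is positive and nonincreasing in $t$, so it cannot equal $GF$.
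\end{proof}

\section{Inhomogeneous inequalities}
\label{sec:inhom}

\begin{proof}[Proof of Theorem \ref{thm:inhom}]
Again only one direction needs proof.
Assume that $F$ is positive.
Put $x = q^{1/2} = e^{-s}$ and $M = 1/H_4$, and let $f$ be $F$ divided by its lowest power of $x$.
The product formula gives
\[
    \log M(x) = 8\sum_{j \text{ odd}} \sum_{n \geq 1} \frac{x^{jn}}{j},
\]
so $M = 1 + 8x + \cdots$ has nonnegative coefficients.
By Lemma \ref{lem:zero} and \eqref{eqn:theta}, hypothesis (1) of Proposition \ref{prop:powers} holds with $\nu = 1$, and $\alpha = \pi^2$ for $M$.

Let $r = e^{-\sigma}$ with $\sigma$ small, and let $\varepsilon\sigma \le |\theta| \le \pi$.
Keeping only the terms with $j = 1$, we get
\[
    \log\frac{M(r)}{|M(re^{-i\theta})|} \geq 8\sum_{n\geq1} r^n(1 - \cos n\theta) = \frac{8r(1+r)}{1-r}\cdot\frac{1 - \cos\theta}{(1-r)^2 + 2r(1 - \cos\theta)} \geq \frac{c}{\sigma}.
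\]
Also $|f(re^{-i\theta})| \leq \sigma^{-C}$, and $f(r) \geq e^{-C/\sigma}$ by Lemma \ref{lem:zero}.
So the integrand in hypothesis (2) is at most $e^{-(cN - 2C)/\sigma}$.
For large $N$ this is at most $\sigma e^{-cN/(2\sigma)}$, and Proposition \ref{prop:powers} applies.
\end{proof}

\begin{remark}
\label{rem:pole}
Theorem \ref{thm:hom} does not extend to mixed weights.
The left hand side of \eqref{eqn:via} is not divisible by $H_4$.
However, the contributions of its two terms to $p_0$ in \eqref{eqn:exp0} cancel, so it decays exponentially in $1/t$ as $t \to 0^+$.
As in Corollary \ref{cor:quot}, none of its nonzero multiples in $\bR[E_2,H_2,H_4]$ is completely positive.
\end{remark}

\section{Serre derivative and positivity}
\label{sec:serre}

On the imaginary axis we regard $y$ as a function of $\lambda \in (0,1)$.
From \eqref{eqn:e4e6} and \eqref{eqn:der} we obtain
\begin{equation}
    \label{eqn:riccati}
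    \lambda' = \tfrac12H_3\lambda(1-\lambda), \qquad y = \frac{2H_3'}{H_3^2} > 0, \qquad \frac{\dd y}{\dd\lambda} = R(\lambda,y).
\end{equation}
Near $\lambda = 0$, the function $y = \lambda/2 + \cdots$ is a convergent power series with rational coefficients.
As $t \to 0^+$ we have $y \sim 2t/\pi$ and $1 - \lambda \sim 16e^{-\pi/t}$.
Thus, as $\lambda \to 1$, the function $y$ tends to $0$ more slowly than any positive power of $1-\lambda$.

\begin{proof}[Proof of Theorem \ref{thm:serre}]
For any differentiable function $v$ of $\lambda$, \eqref{eqn:riccati} gives
\begin{equation}
    \label{eqn:twisted}
    \partial_{-1}(y - v) + \Big(\frac{H_2 - H_4}{12} + \frac{H_3v}{4}\Big)(y - v) = \frac12H_3\lambda(1-\lambda)\Big(R(\lambda,v) - \frac{\dd v}{\dd\lambda}\Big).
\end{equation}
Assume (1)--(3), and let $Z$ be $y - \ell$ or $u - y$.
By (1), $Z(it) > 0$ for large $t$.
By (2) and \eqref{eqn:twisted}, we have $\frac{\dd}{\dd t}Z(it) = -2\pi Z'(it) < 0$ at every zero of $Z(it)$.
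This is impossible at a largest zero, so $Z$ is positive.
Hence $\ell < y < u$, and (3) gives $P(\lambda,y) > 0$.

Conversely, assume that $P(\lambda,y(\lambda)) > 0$ on $(0,1)$.
We construct $\ell$ and $u$ in three steps.

\emph{Step 1: a region where $P$ is positive.}
Near $(\lambda,r) = (1,0)$ we can write
\[
    P(\lambda,r) = (1-\lambda)^j\big(c_0r^l + O(r^{l+1}) + O(1-\lambda)\big), \qquad c_0 \ne 0.
\]
Fix $k > \max(l,1)$.
If $r_0 \in (0, 1/k]$ is small enough, then $P$ has no zero on the connected set
\[
    \Omega = \{(\lambda,r) : 0 < \lambda < 1,\ \tfrac12(1-\lambda)^{1/k} \leq r \leq r_0\}.
\]
This set contains the graph of $y$ near $\lambda = 1$, so $P > 0$ on $\Omega$.
Choose $\delta \in (0,\frac12)$ such that $y_1 = y(1-\delta)$ satisfies $2\delta^{1/k} \leq y_1 \leq r_0/4$.
Let $m \geq 2$ exceed the order of vanishing of $P(\lambda,y(\lambda))$ at $\lambda = 0$.
For a small rational $\varepsilon \in (0,\delta^{1/k})$ and all $0 < \lambda \leq 1-\delta$, we then have
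\begin{equation}
    \label{eqn:tube}
    \varepsilon\lambda^m < y(\lambda), \qquad P(\lambda,r) > 0 \quad \text{if } |r - y(\lambda)| \leq 2\varepsilon\lambda^m.
\end{equation}

\emph{Step 2: barriers.}
On $(0,1-\delta]$ put $\ell_0 = y - \varepsilon\lambda^m$ and $u_0 = y + \varepsilon\lambda^m$.
Since $R$ is decreasing in $r \geq 0$, both inequalities in (2) hold there, with a margin of at least $\varepsilon m\lambda^{m-1}$.
Extend these functions continuously to $[1-\delta,1)$ by taking $u_0$ constant and $\ell_0 = c_1(1-\lambda)^{1/k}$.
On this interval $c_1 \geq 1$ and $\ell_0 < y_1 < u_0 < r_0/2$.
We have $u_0^2 > \delta \geq \lambda(1-\lambda)$, so $R(\lambda,u_0) < 0 = \dd u_0/\dd\lambda$.
Since $\ell_0 < 2\lambda/k$, we also have
\begin{equation}
    \label{eqn:lower}
    R(\lambda,\ell_0) - \frac{\dd\ell_0}{\dd\lambda} = \frac12 + \frac{\ell_0}{1-\lambda}\Big(\frac1k - \frac{\ell_0}{2\lambda}\Big) > 0.
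\end{equation}
By Step 1, $P > 0$ for $\ell_0 \leq r \leq u_0$.
At $\lambda = 1-\delta$ the inequalities in (2) hold strictly for both one-sided derivatives.
We can therefore smooth $\ell_0$ and $u_0$ near this point while keeping all of these properties.

\emph{Step 3: polynomial barriers.}
The functions $\ell_0/(1-\lambda)^{1/k}$ and $u_0$ are now smooth on $[0,1]$, with rational Taylor coefficients at $0$.
Write each as its Taylor polynomial of degree $m$ plus $\lambda^{m+1}g(\lambda)$.
Replace $g$ by a rational polynomial within distance $\eta$ of it in $C^1[0,1]$, and call the results $A$ and $B$.
Condition (1) holds, since $y - \ell$ and $u - y$ both begin with $\varepsilon\lambda^m$ and $\lambda = 16q^{1/2} + \cdots$.

It remains to check (2) and (3) for small $\eta$.
On compact subintervals they persist by continuity.
Near $0$, the two sides of (2) change by $O(\eta\lambda^m)$ and the barriers by $O(\eta\lambda^{m+1})$.
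These changes are absorbed by the margins in Step 2 and \eqref{eqn:tube}.
Near $1$, the barriers stay in $\Omega$, because $c_1 \geq 1$ and $u_0 < r_0/2$.
Finally, the functions
\[
    (1-\lambda)^{1-1/k}\Big(R(\lambda,\ell) - \frac{\dd\ell}{\dd\lambda}\Big), \qquad (1-\lambda)\Big(\frac{\dd u}{\dd\lambda} - R(\lambda,u)\Big)
\]
extend continuously to $[\frac12,1]$, with values $A(1)/k$ and $B(1)^2/2$ at $\lambda = 1$.
They are positive on $[\frac12,1]$ before the replacement, and it changes them by $O(\eta)$.
So they remain positive.
\end{proof}

\section{Inequalities with algebraic coefficients}
\label{sec:dec}

Let $\mathcal{R} = \bK[q^{1/2},E_2,H_2,H_4]$.
The four generators are algebraically independent functions, by Mahler's theorem \cite{Mah} and \eqref{eqn:e4e6}.
So $\mathcal{R}$ is a polynomial ring, and it is closed under differentiation by \eqref{eqn:der}.

\begin{theorem}[Nesterenko \cite{Nes}]
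\label{thm:nes}
For every $z \in \bH$, at least three of the numbers $e^{2\pi i z}$, $E_2(z)$, $E_4(z)$, $E_6(z)$ are algebraically independent over $\bQ$.
\end{theorem}

\begin{lemma}
\label{lem:simple}
Coprime elements of $\mathcal{R}$ have no common zero in $\bH$, and an irreducible element has only simple zeros.
\end{lemma}
\begin{proof}
The elements vanishing at a given $z \in \bH$ form a prime ideal.
It has height at most $1$ by Theorem \ref{thm:nes}, so it is principal.
This proves the first claim.
Now let $G$ be irreducible.
If $G$ does not divide $G'$, the first claim applies to $G$ and $G'$.
If $G$ divides $G'$, then $G$ has no zeros, because differentiation lowers the order of a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
Factor $F = c_0\prod_j G_j^{e_j}$, with $c_0 \in \bK$ and pairwise coprime irreducible $G_j$.
By Lemma \ref{lem:simple}, a zero of $G_j$ is a zero of $F$ of order exactly $e_j$.
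Hence $F$ is nonnegative on the imaginary axis if and only if it is positive for large $t$ and no $G_j$ with odd $e_j$ vanishes on the axis.
In that case $c_0\prod_{e_j \text{ odd}}G_j$ is positive.
This proves (1).

Factorization over $\bK$ is effective, and the sign for large $t$ is that of the first nonzero Fourier coefficient.
So for (2) it suffices to decide whether an irreducible $G$ vanishes somewhere on the axis.

We first compute a compact interval containing every such zero.
The Fourier coefficients of $G$ are computable and satisfy an explicit polynomial bound.
Comparing the first nonzero term with the tail gives $t_1$ such that $G(it) \neq 0$ for $t \geq t_1$.
For small $t$, the computation \eqref{eqn:exp0} gives
\[
    G(it) = \sum_{k \geq 0} g_k(1/t, e^{-\pi t})\, e^{-\pi k/t}.
\]
Here the $g_k$ are polynomials of bounded degree over $\bK[1/\pi]$, whose coefficients satisfy an explicit polynomial bound in $k$.
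Since $\pi$ is transcendental, we can identify the first nonzero $g_k$.
For this $k$, the function $g_k(1/t,e^{-\pi t})$ is a nonzero Laurent series in $t$ with coefficients in $\bK[\pi,1/\pi]$.
We can compute its leading term and bound all the remaining terms.
This gives $t_0 > 0$ such that $G(it) \neq 0$ for $t \leq t_0$.

Now run two searches in parallel.
The first looks for two rational values of $t$ at which $G(it)$ has opposite signs.
The second subdivides $[t_0,t_1]$ and tries to bound $|G(it)|$ away from zero by interval arithmetic.
If $G$ has a zero on the axis, that zero is simple, and the first search terminates.
Otherwise the second terminates by compactness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hilbert}]
Every form of the stated shape is nonnegative.
Conversely, let $F \neq 0$ be nonnegative.
By Theorem \ref{thm:nes}, at least two of $E_2(z),E_4(z),E_6(z)$ are algebraically independent.
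So Lemma \ref{lem:simple} and Theorem \ref{thm:dec}(1) hold in $\bK[E_2,E_4,E_6]$, with the same proofs.
Thus $F = G^2F_1$ with $F_1$ positive.
Both $G$ and $F_1$ are homogeneous, since they divide $F$.
Now apply Theorem \ref{thm:hom} to $F_1$.
\end{proof}

\begin{remark}
\label{rem:pi}
If coefficients in $\bK[\pi,1/\pi]$ are allowed, the two searches still recognize every positive element and every element that changes sign.
They may fail to terminate for an irreducible element that touches zero without changing sign.
Theorem \ref{thm:nes} does not exclude this, and we do not know whether it can happen.
\end{remark}

\end{document}
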